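\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Local obstructions to Payne's inequality]{Buckling under curvature:\\
Local obstructions to Payne's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Payne's inequality between the second Dirichlet eigenvalue and the first buckling eigenvalue fails on arbitrarily small convex domains in every Riemannian manifold whose scalar curvature is not subharmonic. As a consequence, the inequality characterizes the round sphere within its conformal class, and Euclidean space among its compactly supported perturbations. We also show that Payne's conjecture on higher eigenvalues fails for every geodesic ball in a round sphere.
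\end{abstract}

\subjclass[2020]{35P15, 58J50, 53C24}
\keywords{Buckling problem, Dirichlet eigenvalues, Payne's conjecture, Scalar curvature, Rigidity}

\maketitle

\section{Introduction}

The buckling problem describes the loads under which a uniformly compressed clamped plate loses its stability. Let $(M,g)$ be a smooth connected Riemannian manifold of dimension $n\geq2$, with Laplacian $\Delta=\operatorname{div}\nabla$ and scalar curvature $S$. By a domain, we mean a relatively compact connected open set $\Omega\subset M$ with non-empty smooth boundary. Its Dirichlet eigenvalues $\lambda_1<\lambda_2\leq\ldots$ and its buckling eigenvalues $\Lambda_1\leq\Lambda_2\leq\ldots$ are the min-max values of
\[
\frac{\int_\Omega|\nabla u|^2}{\int_\Omega u^2}\quad\text{on }H_0^1(\Omega)
\qquad\text{and}\qquad
\frac{\int_\Omega(\Delta\psi)^2}{\int_\Omega|\nabla\psi|^2}\quad\text{on }H_0^2(\Omega),
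\]
respectively. A buckling mode solves $\Delta(\Delta+\Lambda)\psi=0$ and is clamped, which means that $\psi$ and $\nabla\psi$ vanish on $\partial\Omega$. In 1955, Payne~\cite{Payne} used the partial derivatives of the first buckling mode to prove that planar domains satisfy
\begin{equation}
\lambda_2\leq\Lambda_1.\label{eq:Payne}
\end{equation}
His proof works in $\R^n$ as well, and balls give equality. He conjectured that
\begin{equation}
\lambda_{k+1}\leq\Lambda_k\qquad\text{for all }k\geq1.\label{eq:conjecture}
\end{equation}
We refer to~\cite{Ashbaugh} for background on both eigenvalue problems.

Buoso and Lotoreichik~\cite{BuosoLotoreichik} have lately shown that (\ref{eq:conjecture}) can fail on manifolds with boundary. Their examples are flat and hyperbolic cylinders as well as round hemispheres, so each of them has either non-trivial topology or totally geodesic boundary. This leaves open whether the obstruction is a global one. One may ask whether (\ref{eq:Payne}) and (\ref{eq:conjecture}) survive on small convex domains, whether a bound on the curvature restores them, and which metrics satisfy (\ref{eq:Payne}) on all of their domains.

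Our approach has two precursors. Willms and Weinberger observed that a smooth planar domain which minimizes $\Lambda_1$ for its area has $\Delta\psi$ constant along the boundary, see~\cite{AshbaughBucur}, and Stollenwerk and Wagner~\cite{StollenwerkWagner} related the second variation at such a domain to Payne's inequality. The idea of correcting small geodesic balls until only a condition on their center remains, which then involves the scalar curvature, is due to Ye~\cite{Ye}. Pacard and Sicbaldi~\cite{PacardSicbaldi} applied it to the first Dirichlet eigenvalue.

In Section~\ref{sec:ellipsoids}, we attach a small ellipsoid to each point and differentiate its buckling mode with respect to that point. The resulting functions are so close to Dirichlet eigenfunctions that they determine the leading term of $\lambda_2-\Lambda_1$, which is a negative multiple of $\Delta S$. Hence, in every dimension, (\ref{eq:Payne}) fails near each point where $\Delta S<0$. In Section~\ref{sec:homogeneous}, we find all metrics that satisfy (\ref{eq:Payne}) on the $2$-sphere, on the projective plane, on the $2$-torus, in the conformal class of the round $n$-sphere, and among the compactly supported perturbations of $\R^n$. We then show that (\ref{eq:conjecture}) fails for spherical caps of every radius, and near every point of positive curvature on a surface. We do not decide Payne's conjecture in $\R^n$ itself.

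\section{Balanced ellipsoids and derivatives of buckling modes}\label{sec:ellipsoids}

We associate to each buckling mode $\psi$ with eigenvalue $\Lambda$ the harmonic function $h$ given by
\begin{equation}
(\Delta+\Lambda)\psi=-\Lambda h.\label{eq:h}
\end{equation}
Suppose that the domain moves smoothly in a fixed manifold with outward normal velocity~$V$, and that $\psi$ and $\Lambda$ vary smoothly with it. We write a dot for the derivative at a fixed point of the manifold, and $\nu$ for the outward unit normal. On the boundary, we have $\nabla^2\psi(\nu,\nu)=\Delta\psi=-\Lambda h$, so differentiating the clamped conditions yields
\begin{equation}
\dot\psi=0\qquad\text{and}\qquad\partial_\nu\dot\psi=\Lambda hV\qquad\text{on }\partial\Omega.\label{eq:boundary}
\end{equation}
In the interior, $\Delta(\Delta+\Lambda)\dot\psi=-\dot\Lambda\Delta\psi$. We multiply this by $\psi$, integrate by parts, and use $(\Delta+\Lambda)\Delta\psi=0$ to recover the Hadamard formula
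\begin{equation}
\dot\Lambda\int_\Omega|\nabla\psi|^2=\int_{\partial\Omega}\Delta\psi\,\partial_\nu\dot\psi=-\Lambda^2\int_{\partial\Omega}h^2V.\label{eq:Hadamard}
\end{equation}

Let $\B$ be the unit ball in $\R^n$, with volume $\omega$ and Laplacian $\Delta_0$, and let $j$ be the first positive zero of the Bessel function $J_{n/2}$. We say that a function on $\B$ has degree $\ell$ if it restricts to a spherical harmonic of degree $\ell$ on each sphere about the origin. Separation of variables gives the classical facts
\[
\Lambda_1=j^2<\Lambda_2\qquad\text{and}\qquad\lambda_1<\lambda_2=\ldots=\lambda_{n+1}=j^2<\lambda_{n+2},
\]
where the Dirichlet eigenfunctions for $j^2$ have degree $1$. The first buckling mode is $\psi_0=v_0-1$, where $v_0$ is the radial solution of $(\Delta_0+j^2)v_0=0$ that equals $1$ on $\partial\B$. Its harmonic function is $h=1$. If we integrate (\ref{eq:h}), apply (\ref{eq:Hadamard}) to dilations, and note that $v_0$ is a Neumann eigenfunction, then we obtain in turn
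\begin{equation}
\int_\B\psi_0=-\omega,\qquad\int_\B|\nabla\psi_0|^2=\frac{n\omega j^2}{2},\qquad\text{and}\qquad\int_\B v_0^2=\frac{n\omega}{2}.\label{eq:integrals}
\end{equation}
By the divergence theorem and the mean value property, every $H\in C^\infty(\overline\B)$ with $\Delta_0H=0$ therefore satisfies
\begin{equation}
\int_{\partial\B}Hx_i=\omega\,\partial_iH(0)\qquad\text{and}\qquad\int_\B H\,\partial_i\psi_0=\omega\,\partial_iH(0).\label{eq:mean}
\end{equation}

We now fix $p_0\in M$ and a smooth orthonormal frame $e_1,\ldots,e_n$ near $p_0$ whose covariant derivatives vanish at $p_0$. The frame identifies each tangent space with $\R^n$. For $p$ near $p_0$, small $r>0$, and a symmetric matrix $A$ near the identity $I$, we parameterize the ellipsoid $\exp_p(rA\B)$ by $x\mapsto\exp_p(rAx)$. The pull-back of $r^{-2}g$ is a metric on $\overline\B$ that extends smoothly in $(p,r,A)$ across $r=0$ and equals $|A\,dx|^2+O(r^2)$. Until further notice, eigenvalues, volumes, and the Laplacians of functions of $x$ refer to this rescaled metric, whereas $\Ric$, $S$, and the derivatives of $S$ refer to $g$.

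Since $j^2$ is a simple buckling eigenvalue of $\B$, the first buckling eigenvalue and its mode $\psi$ depend smoothly on $(p,r,A)$, the latter in every $C^m(\overline\B)$. We normalize $\psi$ by $h(0)=1$. We also fix a trace-free symmetric matrix $Q$, to be chosen later.

\begin{defn*}
The ellipsoid $\exp_p(rA\B)$ is balanced if $\Lambda_1=j^2$ and the trace-free part of the matrix $(\partial_i\partial_lh(0))_{i,l}$ equals $r^4Q$.
\end{defn*}

These are as many equations as $A$ has independent entries, and $A=I$ solves them when $r=0$. We claim that their linearization in $A$ is invertible there. A variation $\dot A$ moves $\partial\B$ with normal velocity $V=\langle\dot Ax,x\rangle$. If $\dot A$ lies in the kernel, then $\dot\Lambda=0$, so $\tr\dot A=0$ by~(\ref{eq:Hadamard}), and $V$ has degree $2$. The operator $\Delta_0(\Delta_0+j^2)$ is injective on clamped functions of each positive degree. Thus, (\ref{eq:boundary}) shows that $\dot\psi$ has degree $2$ up to a multiple of $\psi_0$, and this multiple vanishes because $\dot h(0)=0$. It follows that $\dot h$ is a harmonic quadratic form. As $h$ is constant on $\B$, the function $\dot h$ is also the derivative of $h$ at fixed $x$, so the second linearized equation gives $\dot h=0$. Now $\dot\psi$ solves the Dirichlet problem with eigenvalue $j^2$ and has degree $2$. Hence, $\dot\psi=0$, and (\ref{eq:boundary}) forces $\dot A=0$.

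The implicit function theorem provides a smooth family $A(p,r)$ of matrices whose ellipsoids $\Omega_{p,r}$ are balanced. The metric has no term of first order in $r$, so
\[
A=I+r^2A_2+O(r^3),\qquad\psi=\psi_0+r^2\psi_2+O(r^3),\qquad\Delta=\Delta_0+r^2\Delta_2+O(r^3),
\]
and $h=1+r^2h_2+r^3h_3+r^4h_4+O(r^5)$. These are Taylor expansions of smooth functions, and may be differentiated in $p$ and $x$. In normal coordinates $y$, the volume density of $g$ is $1-\frac16\Ric(y,y)+O(|y|^3)$. On the radial function $\psi_0$, we therefore have
\[
\Delta_2\psi_0=-2\sum_{i,l}(A_2)_{il}\,\partial_i\partial_lv_0-\frac{\Ric(x,x)}{3|x|^2}\,\langle x,\nabla v_0\rangle,
\]
which only contains the degrees $0$ and $2$. The terms of order $r^2$ in (\ref{eq:h}) and in $\Delta h=0$ read
\begin{equation}
(\Delta_0+j^2)\psi_2+\Delta_2\psi_0=-j^2h_2\qquad\text{and}\qquad\Delta_0h_2=0.\label{eq:second}
\end{equation}
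Since $\psi_2$ is clamped, the injectivity used above shows that $\psi_2$, and with it $h_2$, only contains the degrees $0$ and $2$. So $h_2$ is the sum of a constant and a harmonic quadratic form. The first vanishes by our normalization, and the second because $\Omega_{p,r}$ is balanced. Once $h_2=0$ is known, $\Delta h=0$ implies that $h_3$ and $h_4$ are $\Delta_0$-harmonic. In summary,
\begin{equation}
h=1+r^3h_3+r^4h_4+O(r^5),\qquad\partial_i\partial_lh_3(0)=0,\qquad\partial_i\partial_lh_4(0)=Q_{il}.\label{eq:expansion}
\end{equation}

Next, we determine the volume of $\Omega_{p,r}$. Integration by parts and (\ref{eq:integrals}) give $\int_\B v_0\langle x,\nabla v_0\rangle=-n(n-2)\omega/4$. Testing the first equation of (\ref{eq:second}) against $v_0$, we get
\[
0=\int_\B v_0\,\Delta_2\psi_0=\frac{2j^2\tr A_2}{n}\int_\B v_0^2-\frac{S(p)}{3n}\int_\B v_0\langle x,\nabla v_0\rangle=\omega\Big(j^2\tr A_2+\frac{n-2}{12}S(p)\Big).
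\]
As $\int_\B\Ric(x,x)=\omega S(p)/(n+2)$, we arrive at
\begin{equation}
|\Omega_{p,r}|=\omega\big(1-c_nS(p)r^2+O(r^3)\big),\qquad\text{where}\quad c_n=\frac{1}{6(n+2)}+\frac{n-2}{12j^2}>0.\label{eq:volume}
\end{equation}

We come to the main step, in which $r$ is fixed and the center $p$ moves with velocity~$re_i$. Let $D_i$ denote the corresponding derivative at a fixed point $z\in M$. The coordinates of $z$ satisfy $rAx=\exp_p^{-1}(z)$, and the covariant derivative of $p\mapsto\exp_p^{-1}(z)$ is $-I+O(r^2)$. The rotation of the frame changes $x$ at a rate $O(r)$, and not at all at $p_0$. Thus, if $e_if$ denotes the derivative of $f(p,x)$ in $p$ at fixed $x$, then
\begin{equation}
D_if=r\,e_if-\partial_if+\sum_l\varepsilon_{il}\,\partial_lf,\label{eq:D}
\end{equation}
where $\varepsilon_{il}=O(r)$ in general, and $\varepsilon_{il}=O(r^2)$ at $p=p_0$. In particular, the boundary moves with normal velocity $V=x_i+O(r)$. The integral of $V$ is the rate of change of the volume, which we know from (\ref{eq:volume}). Since $\Lambda_1=j^2$ does not change, (\ref{eq:Hadamard}), (\ref{eq:mean}), and (\ref{eq:expansion}) give
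\[
0=\int_{\partial\Omega_{p,r}}h^2V=-\omega c_nr^3\,e_iS+2\omega r^3\,\partial_ih_3(0)+O(r^4).
\]
Hence, for all $p$ near $p_0$,
\begin{equation}
\partial_ih_3(0)=\frac{c_n}{2}\,e_iS(p).\label{eq:gradient}
\end{equation}

From now on, we evaluate at $p=p_0$ and put $u_i=D_i\psi$. By (\ref{eq:boundary}), each $u_i$ satisfies the Dirichlet condition exactly. Moreover, (\ref{eq:h}), (\ref{eq:expansion}), and (\ref{eq:D}) show that
\begin{gather*}
u_i=-\partial_i\psi_0+O(r^2),\qquad(\Delta+j^2)u_i=-j^2D_ih,\\
D_ih=-r^3\partial_ih_3+r^4(e_ih_3-\partial_ih_4)+O(r^5).
\end{gather*}
The functions $\partial_ih_3$, $e_ih_3$, and $\partial_ih_4$ are $\Delta_0$-harmonic, and the volume element is $(1+O(r^2))dx$. Writing $q(u,w)=\int\langle\nabla u,\nabla w\rangle-j^2uw$, we may thus apply (\ref{eq:mean}) to obtain
\begin{align*}
q(u_i,u_l)=j^2\int D_ih\;u_l&=-j^2\omega\,\partial_l\big(-r^3\partial_ih_3+r^4e_ih_3-r^4\partial_ih_4\big)(0)+O(r^5)\\
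&=-j^2\omega\,r^4\Big(\frac{c_n}{2}\nabla^2S(e_i,e_l)-Q_{il}\Big)+O(r^5),
\end{align*}
where the last step uses (\ref{eq:expansion}) and the derivative of (\ref{eq:gradient}). We choose $Q$ to be the trace-free part of $\frac{c_n}{2}\nabla^2S(p_0)$. Together with (\ref{eq:integrals}), this leaves us with
\begin{equation}
q(u_i,u_l)=-\frac{j^2\omega c_n}{2n}\,\Delta S(p_0)\,r^4\delta_{il}+O(r^5)\qquad\text{and}\qquad\int u_iu_l=\frac{j^2\omega}{2}\,\delta_{il}+O(r^2).\label{eq:Gram}
\end{equation}

To pass to eigenvalues, we note that $\lambda_2,\ldots,\lambda_{n+1}$ tend to $j^2$ as $r\to0$, while all other Dirichlet eigenvalues keep a fixed distance from $j^2$. We write $u_i=u_i'+u_i''$, where $u_i'$ is the orthogonal projection onto the span $E$ of the eigenfunctions for $\lambda_2,\ldots,\lambda_{n+1}$. Since $(\Delta+j^2)u_i=O(r^3)$, the spectral theorem gives $\Vert u_i''\Vert=O(r^3)$, and therefore
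\[
q(u_i,u_l)-q(u_i',u_l')=-\int u_i''\,(\Delta+j^2)u_l=O(r^6).
\]
So the $u_i'$ satisfy (\ref{eq:Gram}) as well, and they form a basis of $E$. The eigenvalues of $q$ on $E$ are $\lambda_k-j^2$ for $2\leq k\leq n+1$, and by (\ref{eq:Gram}) each of them equals $-\frac{c_n}{n}\Delta S(p_0)r^4+O(r^5)$. The rescaled ellipsoids converge smoothly to $\B$, so they are strictly convex for small $r$. Returning to the metric $g$ multiplies all eigenvalues by $r^{-2}$, which proves our main result.

\begin{thm}\label{thm:local}
Every point $p_0$ of a Riemannian manifold of dimension $n\geq2$ has strictly convex neighborhoods $\Omega_r$, diffeomorphic to balls and of diameter $O(r)$, such that
\[
\lambda_k(\Omega_r)-\Lambda_1(\Omega_r)=-\frac{c_n}{n}\,\Delta S(p_0)\,r^2+O(r^3)\qquad\text{for }2\leq k\leq n+1
\]
as $r\to0$. In particular, if Payne's inequality $\lambda_2\leq\Lambda_1$ holds for all sufficiently small convex domains near each point, then $\Delta S\geq0$.
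\end{thm}

On a closed manifold, $\Delta S\geq0$ forces $S$ to be constant. The same is true whenever $S$ is constant outside a compact set, for then $\Delta S$ has integral zero, hence vanishes, and the maximum principle applies. So any compactly supported perturbation of a space form that makes the scalar curvature non-constant violates (\ref{eq:Payne}), however small it is. Pinching the sectional curvature, around any value, is therefore of no help.

\section{Homogeneous spaces and spherical caps}\label{sec:homogeneous}

In the opposite direction, Payne's argument~\cite{Payne} carries over to spaces with enough Killing fields. Assume that $\Delta=\sum_aX_a^2$ for finitely many Killing fields $X_a$. This is the case in $\R^n$, and in every homogeneous space whose metric is induced by a bi-invariant metric on a compact Lie group. Round spheres, round projective spaces, and flat tori are of this kind. For a domain $\Omega$, we now let $q(u,w)=\int_\Omega\langle\nabla u,\nabla w\rangle-\Lambda_1uw$. The $X_a$ are skew-symmetric and commute with $\Delta$, so every real $\psi\in C_0^\infty(\Omega)$ satisfies
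\[
\int_\Omega\psi\,X_a\psi=0,\qquad q(\psi,X_a\psi)=0,\qquad\sum_aq(X_a\psi,X_a\psi)=\int_\Omega(\Delta\psi)^2-\Lambda_1|\nabla\psi|^2.
\]
By density, these identities apply to a first buckling mode $\psi$, for which the last integral vanishes. As $\Delta\psi\neq0$, there is an index $a$ with $X_a\psi\neq0$ and $q(X_a\psi,X_a\psi)\leq0$. In addition, $\Vert\nabla\psi\Vert^4\leq\Vert\psi\Vert^2\Vert\Delta\psi\Vert^2$ gives $q(\psi,\psi)\leq0$. Thus, $q$ is non-positive on the plane in $H_0^1(\Omega)$ spanned by $\psi$ and $X_a\psi$, and (\ref{eq:Payne}) follows.

We combine this with Theorem~\ref{thm:local} and two known rigidity results. By Obata's theorem~\cite{Obata}, a metric of constant scalar curvature that is conformal to the round metric on $\Sph^n$ has constant sectional curvature. By a theorem of Gromov and Lawson~\cite{GromovLawson}, a metric with $S\geq0$ on the $n$-torus is flat. If a metric on $\R^n$ is the standard one outside a compact set and satisfies (\ref{eq:Payne}), then $S=0$ by the end of Section~\ref{sec:ellipsoids}. Identifying opposite faces of a large cube turns it into a scalar-flat metric on a torus, so it is flat, and hence isometric to the standard one. This establishes the following classification.

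\begin{thm}\label{thm:rigidity}
Let $g$ be a metric on the $2$-sphere, the projective plane, or the $2$-torus, or a metric conformal to the round one on $\Sph^n$, or a metric on $\R^n$ that is the standard one outside a compact set. Then $\lambda_2\leq\Lambda_1$ holds for all domains if and only if $g$ has constant sectional curvature.
\end{thm}

Although round spheres satisfy (\ref{eq:Payne}), they violate (\ref{eq:conjecture}) at every scale. For hemispheres, the failure of (\ref{eq:conjecture}) was found in~\cite{BuosoLotoreichik} by means of an $(n+1)$-dimensional trial space. We instead differentiate eigenfunctions in order to move between angular degrees.

\begin{thm}\label{thm:caps}
Every geodesic ball of radius $R\in(0,\pi)$ in the unit sphere $\Sph^n$ satisfies $\Lambda_{n+1}<\lambda_{n+2}$.
\end{thm}

Let $t$ be the distance from the center, and let $f_\ell(t,\lambda)$ be the solution of
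\[
f''+(n-1)\cot t\,f'-\frac{\ell(\ell+n-2)}{\sin^2t}f+\lambda f=0
\]
that is asymptotic to $t^\ell$ as $t\to0$. The Dirichlet eigenvalues of degree $\ell$ are the zeros of $f_\ell(R,\cdot)$, and the lowest of them increases strictly with $\ell$. We need three of the classical contiguous relations, namely,
\begin{equation}
f_0'=-\frac{\lambda}{n}f_1,\qquad f_1'+(n-1)\cot t\,f_1=nf_0,\qquad f_1'-\cot t\,f_1=-\frac{\lambda-n}{n+2}f_2.\label{eq:ladder}
\end{equation}
Let $\alpha<\beta$ be the first two zeros of $f_1(R,\cdot)$. As $f_1(t,n)=\sin t$ is positive on $(0,R]$, we have $\alpha>n$. By Sturm--Liouville theory, the function
\[
m(\lambda)=\frac{f_1'(R,\lambda)}{f_1(R,\lambda)}
\]
decreases strictly on $(-\infty,\alpha)$, and decreases strictly from $+\infty$ to $-\infty$ on $(\alpha,\beta)$. Hence, there is a unique $\Lambda\in(\alpha,\beta)$ with $m(\Lambda)=m(0)$, and $m\geq m(0)$ on $(\alpha,\Lambda]$. For each spherical harmonic $Y$ of degree $1$, the function
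\[
\left(\frac{f_1(t,\Lambda)}{f_1(R,\Lambda)}-\frac{f_1(t,0)}{f_1(R,0)}\right)Y
\]
is clamped and is annihilated by $\Delta(\Delta+\Lambda)$. This gives $n$ independent buckling modes with eigenvalue $\Lambda$. By the first relation in (\ref{eq:ladder}), $f_0(t,\alpha)-f_0(R,\alpha)$ is a further buckling mode, with eigenvalue $\alpha$. Consequently, $\Lambda_{n+1}\leq\Lambda$.

It suffices to show that at most $n+1$ Dirichlet eigenvalues lie in $(0,\Lambda]$. Degree $1$ contributes only $\alpha$, with multiplicity $n$. By (\ref{eq:ladder}), the eigenvalues of degree $0$ satisfy $m(\lambda)=-(n-1)\cot R$. This value is smaller than $m(0)$ because $f_0(t,0)=1$ and $f_1(R,0)>0$. So it is attained at most once in $(0,\alpha)$, and never in $(\alpha,\Lambda]$. The eigenvalues of degree $2$ exceed $\alpha$, and (\ref{eq:ladder}) shows that they satisfy
\[
m(\lambda)=\cot R=m(n)<m(0).
\]
Hence, they exceed $\Lambda$, and so do all eigenvalues of higher degree. We conclude that $\Lambda<\lambda_{n+2}$, which proves Theorem~\ref{thm:caps}.

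For $n=2$, the gap is large enough to persist under variable curvature. In this case, $f_1(t,0)=2\tan(t/2)$ and $m(0)=1/\sin R$. If $R<\pi/2$, then the preceding count shows that $\lambda_4$ is the solution of $m(\lambda)=\cot R$ in $(\alpha,\beta)$. As $R\to0$, both $R^2\Lambda$ and $R^2\lambda_4$ tend to the square of the first positive zero of $J_2$. Near that point, the functions $s\mapsto R\,m(s/R^2)$ converge to $\sqrt s\,J_1'(\sqrt s)/J_1(\sqrt s)$ together with their derivatives, so these derivatives are uniformly bounded. The values at $R^2\Lambda$ and $R^2\lambda_4$ differ by $R\tan(R/2)$, and thus
\[
R^2(\lambda_4-\Lambda_3)\geq R^2(\lambda_4-\Lambda)\geq cR^2
\]
for some $c>0$ and all small $R$. Now let $p$ be a point of a surface with Gaussian curvature $K(p)>0$, and scale the metric so that $K(p)=1$. When the geodesic disc of radius $R$ about $p$ and the spherical cap of radius $R$ are both rescaled to unit radius, their metrics in normal coordinates differ by $O(R^3)$ in $C^1$. This changes both Rayleigh quotients by a factor $1+O(R^3)$. Hence, all sufficiently small geodesic discs about $p$ satisfy $\Lambda_3<\lambda_4$.

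Together with Theorem~\ref{thm:local}, this shows that Payne's conjecture can hold for the small convex domains of a surface only if $K\leq0$ and $\Delta K\geq0$. Among closed surfaces, only the flat and the hyperbolic ones meet these conditions. We do not know whether the conditions are also sufficient.

\end{document}
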